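\documentclass[11pt]{article}
\usepackage{fullpage,parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,mdframed,paralist}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{result}{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Exp}{\operatorname{\mathbf{Exp}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Kmax}{K_{\max}}
\newcommand{\explore}{\texttt{Explore}}
\newcommand{\sampinc}{\texttt{SampleInc}}
\newcommand{\estguess}{\texttt{EstWithGuess}}
\newcommand{\estmst}{\texttt{EstMST}}

\title{Nearly Optimal Sublinear Algorithms for Estimating the\\
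Weight of a Metric Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of estimating the weight of the minimum spanning tree of an $n$-point
metric space, using far fewer distance queries than the $\Theta(n^2)$ needed to read the input.
Czumaj and Sohler (STOC 2004, SICOMP 2009) obtained a $(1\pm\eps)$-estimate from
$\Ot(n/\eps^7)$ queries. Their bound is nearly optimal in $n$, but it is sublinear only when
$\eps$ exceeds $n^{-1/7}$, and the correct power of $1/\eps$ has remained unknown.

We show that the correct power is $2$. We give a randomized algorithm whose query complexity and
running time are $O(\eps^{-2}n\log^3 n)$, and we prove that $\Omega(\min\{n^2,\eps^{-2}n\})$
queries are necessary, even if all distances are $1$ or $2$. This determines the complexity of the
problem up to logarithmic factors for the whole range of $\eps$. The algorithm treats the
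single-linkage clusters as a hypergraph and estimates the sum of its fractional degrees, quantities
that Chakrabarty, LaPorte, and Seshadhri use to count hyperedges.
\end{abstract}

\section{Introduction}

Sublinear algorithms for metric spaces have been studied since the work of Indyk~\cite{In99}.
The input is a set of $n$ points, and an algorithm learns about it by asking for the distance
between two points of its choice. The full input has $\binom n2$ entries, so sublinear here means
$o(n^2)$. A central problem in this model is the minimum spanning tree (MST).
Indyk showed that \emph{finding} a spanning tree within a constant factor of the optimum takes
$\Omega(n^2)$ queries. Czumaj and Sohler~\cite{CS09} then proved that the \emph{weight} of the MST
is much more accessible: it can be estimated to within a factor $1\pm\eps$ in time $\Ot(n/\eps^7)$.

The Czumaj--Sohler algorithm is the starting point for sublinear network design. It gives
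$(2+\eps)$-approximations to the cost of the metric traveling salesman and Steiner tree problems,
and a long line of papers has worked to get below that
factor~\cite{CKK20,CKT23,MRTV26,AB26}. It is also the subroutine behind a recent near-linear time
estimator for Steiner forest~\cite{MT26}.

In this paper, we return to the MST itself and ask what accuracy costs. For sparse graphs the
answer has been known for more than twenty years: Chazelle, Rubinfeld, and Trevisan~\cite{CRT05}
proved that the dependence on $\eps$ is quadratic, up to a logarithm. For metrics, to our knowledge,
the upper bound has stayed at $\Ot(n/\eps^7)$ (see, e.g., the account in~\cite{MRTV25}), while the
lower bounds of~\cite{CS09} grow no faster than $n/\eps$. For instance, at $\eps=n^{-1/4}$ it was not
known whether anything is better than reading the whole input.

There is a reason to suspect that metrics are harder than graphs. A sublinear algorithm cannot
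explore a large cluster of points exactly, so it explores a few representatives and relies on the
triangle inequality. Higher accuracy then calls for more samples, for more representatives per sample,
and for following each sample into larger clusters. These costs appear to multiply.
\begin{quote}
\emph{How many distance queries does a $(1\pm\eps)$-estimate of the MST weight require?
Can it be had for the price of $1/\eps^2$ constant-factor estimates?}
\end{quote}

\paragraph{Our Model and Results.}
We work in the model of~\cite{In99,CS09}. The algorithm knows the point set $X$, and a query returns
$d(u,v)$ for a pair $u,v\in X$. Nothing is assumed about $d$ other than that it is a metric.
In particular, its dimension and aspect ratio are arbitrary. We write $W$ for the weight of the MST.

\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]
\begin{result}\label{res:main}
There is a randomized algorithm that, given $\eps\in(0,1/2]$ and query access to an $n$-point metric,
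outputs a $(1\pm\eps)$-estimate of $W$ with probability at least $2/3$. Its query complexity and running
time are $O(\eps^{-2}n\log^3 n)$. (Theorem~\ref{thm:main} in Section~\ref{sec:wrapup}.)

Conversely, for $\eps\le 1/40$, every algorithm with this guarantee makes
$\Omega(\min\{n^2,\eps^{-2}n\})$ queries. (Theorem~\ref{thm:lb} in Section~\ref{sec:lb}.)
\end{result}
\end{mdframed}

So the complexity of the problem is $\widetilde\Theta(\min\{n^2,n/\eps^2\})$, and the accuracy at which
sublinear algorithms cease to exist is $\eps=n^{-1/2}$, up to logarithmic factors. We do not determine
those factors.

\subsection{Main ideas}\label{sec:ideas}

We outline the algorithm informally, ignoring logarithms. For a threshold $t$, join two points if their
distance is at most $t$. Let $C_t(v)$ be the connected component of $v$, and let $c(t)$ be the number of
components. It is classical that $W=\int_0^\infty (c(t)-1)\,dt$. Think of the components at all thresholds
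as the hyperedges of a hypergraph on $X$, each weighted by the length of the interval of thresholds for
which it exists. Leaving out $X$ itself, the total weight of the hyperedges is $W$ plus the longest edge
of the MST. So we are, in essence, counting hyperedges.

Chakrabarty, LaPorte, and Seshadhri~\cite{CLS26} use fractional degrees for that task. Each hyperedge
is split equally among its vertices, and the amount that a vertex receives is its \emph{fractional degree}.
The fractional degrees add up to the desired count. Two obstacles remain. A few heavy vertices can carry
much of the sum, so they must be sampled more often than uniform sampling would. Also, a fractional degree
is too expensive to evaluate, so it must be replaced by a cheap random variable with the right mean.
In our setting the fractional degree, corrected so that the sum is exactly $W$, is
\[
h(v):=\int_0^\infty\Big(\frac1{|C_t(v)|}-\frac1n\Big)\,dt .
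\]
In~\cite{CLS26}, both obstacles are overcome with oracles that return a random hyperedge and its size.
We have no such oracles, and the triangle inequality has to take their place.

The random variable is the following. Order the points at random, and let the \emph{share} of $v$ be the
first threshold at which $v$ is connected to an earlier point. Its mean is $h(v)$. A point can have a share
above $t$ only if it comes first in its own ball of radius $t$. This gives a filter for heavy points:
read the ordering until a member of the ball turns up. The expected cost is $n$ divided by the size of the
ball, and the reciprocals of the ball sizes add up to $O(W/t)$. So we can afford to filter a
$t/(\eps^2W)$ fraction of all points, which is the rate that the variance demands at scale $t$.
About $1/\eps^2$ points survive the filter.

It remains to evaluate the shares of the survivors, with $\Ot(n)$ queries each on average. This is where
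the extra powers of $1/\eps$ would normally appear. Our main step is a version of Prim's algorithm that reads
only $K$ rows of the distance matrix. It skips every point that is close to a point already read, and its
notion of ``close'' becomes looser with each row. A small cluster is therefore resolved finely and a large
one coarsely, although the procedure does not know in advance which it is facing. It returns a certified lower
bound on the share. At scale $t$, the error is $O(t\,(\ell/tK)^{2/3})$, where $\ell$ is $t$ plus the
weight of the MST inside the cluster of $v$.

Finally, we charge the errors to the tree. An MST edge belongs to the cluster of $v$ only if $v$ sets a record
in a certain random sequence, so the quantities $\ell$ add up to $O(W\log n)$ in expectation. It follows that
the total squared error decays like $1/K$, while the cost grows like $K$. We can thus run the procedure with
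budget $K$ on only a $1/K$ fraction of the samples, and use those runs to correct the cheaper ones.
Every value of $K$ then costs the same $\Ot(n/\eps^2)$ queries.

\subsection{Discussion and Further Results}\label{sec:disc}

{\bf Logarithmic factors.} Theorem~\ref{thm:main} is slightly sharper than Result~\ref{res:main}.
The bound is $O(\eps^{-2}n\log^2 n\cdot\log(\eps^{-1}\log n))$, which for constant $\eps$ is
$O(n\log^2 n\log\log n)$. As usual, the median of $O(\log(1/\delta))$ runs fails with probability at
most $\delta$.

{\bf Tours and Steiner trees.} The shortest tour has length between $W$ and $2W$, and the cheapest Steiner
tree on $k$ terminals costs between one half of and all of the MST on the terminals. So
Result~\ref{res:main} gives $(2+\eps)$-approximations to these costs in time $\Ot(n/\eps^2)$ and
$\Ot(k/\eps^2)$, respectively.

{\bf Spanning forests.} Let $F_k$ be the least weight of a spanning forest with $k$ trees. This is the cost of
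single-linkage clustering with $k$ clusters, and $F_1=W$. Since our samples carry information about individual
thresholds, one set of queries serves all values of $k$.

\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]
\begin{result}\label{res:forest}
In the setting of Result~\ref{res:main}, $O(\eps^{-2}n\log^4 n)$ queries suffice to estimate all of
$F_1,\dots,F_n$ simultaneously to within an additive $\eps W$, with probability at least $2/3$.
(Theorem~\ref{thm:forest} in Section~\ref{sec:forest}.)
\end{result}
\end{mdframed}

\subsection{Related works}\label{sec:related}

Chazelle, Rubinfeld, and Trevisan~\cite{CRT05} initiated the sublinear estimation of MST weight, for graphs
given by adjacency lists. Both the reduction to counting components and the idea of crediting each vertex with
a fraction of its component are theirs. Berenbrink, Krayenhoff, and Mallmann-Trenn~\cite{BKM14} sped up component
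counting by cutting off each search at a random size. Peng, Sohler, and Xu~\cite{PSX25} estimate the costs $F_k$
for graphs.

The work closest to ours is that of Czumaj and Sohler~\cite{CS09}. From them we take two ideas: spending effort
on a point in inverse proportion to the number of points near it, and exploring a cluster through well-separated
representatives. The first also appears in the facility location algorithm of B\u{a}doiu, Czumaj, Indyk, and
Sohler~\cite{BCIS05}. What is new here is the exploration with a growing radius, the charging of its error to
the tree, and the resulting variance bound.

Several other ingredients are borrowed. The language of fractional degrees is from~\cite{CLS26}, which does not consider metrics
or spanning trees. Up to the treatment of a root, the vector $h$ is known in cooperative game theory as a rule for
sharing the cost of a spanning tree~\cite{JV01,BV07}. Random orderings and their records were used for size
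estimation by Cohen~\cite{Co97}. Correcting many cheap estimates by a few expensive ones is the multilevel
Monte Carlo method~\cite{Gi08,RG15}.

Better bounds are available with more structure. For points in low-dimensional Euclidean space that are accessed
through geometric data structures, the number of queries can be sublinear in $n$ itself~\cite{CEF05,Euc26}.
H\"ockendorff, Hommelsheim, Sohler, and Yue~\cite{HHSY26} give tight bounds for $(1+\eps)$-approximate spanning
trees in doubling metrics. These results do not apply to general metrics.

\section{Algorithms}\label{sec:algs}

We assume $n^{-1/2}\le\eps\le1/2$. For smaller $\eps$, reading all distances and running Prim's algorithm takes
time $O(n^2)\le O(n/\eps^2)$. A \emph{$(1\pm\eps)$-estimate} of $W$ is a number in $[(1-\eps)W,(1+\eps)W]$.
To \emph{scan} a point is to query its distance to every point, which takes at most $n$ queries. Running times
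count arithmetic operations and random choices at unit cost.

We use the following notation.
\begin{compactitem}
\item $B(v,t):=\{u: d(u,v)\le t\}$, and $d(u,P):=\min_{p\in P}d(u,p)$.
\item $C_t(v)$ is the set of points reachable from $v$ by steps of length at most $t$, and $C_{<t}(v)$ is the set
reachable by steps of length less than $t$. The number of distinct sets $C_t(v)$ is $c(t)$.
\item $T$ is a fixed MST. For $S\subseteq X$, $w(S)$ is the total length of the edges of $T$ inside $S$.
\end{compactitem}
By the correctness of Kruskal's algorithm, each set $C_t(v)$ or $C_{<t}(v)$ induces a subtree of $T$, and $T$ has
exactly $c(t)-1$ edges longer than $t$. Hence
\begin{equation}\label{eq:kruskal}
W=\int_0^\infty (c(t)-1)\,dt .
\end{equation}

The algorithm starts by scanning an arbitrary point $x_0$ to get $D:=\max_u d(x_0,u)$. Then $D\le W\le nD$ and
$c(D)=1$. It then sets
\[
L:=\lceil\log_2(4n/\eps)\rceil,\qquad \Gamma:=L+3+\ln n,\qquad \lambda:=C\,\Gamma/\eps^2,
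\]
where $C$ is a large absolute constant, and lets $\Kmax$ be the least power of two that is at least
$300\,\Gamma\eps^{-3/2}$. The sets of \emph{scales} and \emph{budgets} are
\[
\cT:=\{D/2,\,D/4,\,\dots,\,D/2^L\},\qquad \cK:=\{1,2,4,\dots,\Kmax\}.
\]
Note that $L$ and $\Gamma$ are $O(\log n)$, and that $J:=|\cK|$ is $O(\log(\eps^{-1}\log n))$.

\subsection{Fractional Degree and Spanning Trees}\label{sec:frac}

Let $\pi$ be an ordering of $X$, and let $A(v)$ be the set of points that precede $v$. The \emph{share} of $v$ is
\[
\xi(v):=\min\{t\ge0 : C_t(v)\cap A(v)\ne\emptyset\},
\]
with $\xi(v):=0$ for the first point of $\pi$. Always $\xi(v)\le D$. All expectations in this subsection and the
next are over a uniformly random $\pi$.

\begin{lemma}\label{lem:share}
For every $\pi$ and $t\ge0$, exactly $c(t)-1$ points have share greater than $t$. Consequently
$\sum_v\xi(v)=W$. Moreover, $\Exp[\xi(v)]=h(v)$ for every $v$.
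\end{lemma}
\begin{proof}
We have $\xi(v)>t$ if and only if $v$ is the first point of $C_t(v)$ but not the first point of $X$. This holds for
one point in each component except one, and for a given $v$ it has probability $1/|C_t(v)|-1/n$. Now integrate over
$t$ and use~\eqref{eq:kruskal}.
\end{proof}

We cut each share into pieces, one per scale. For $t\in\cT$, let
\[
y_t(v):=\min\{\max\{\xi(v)-t,\,0\},\,t\},
\]
the length of $[0,\xi(v)]\cap[t,2t]$. The pieces cover all of the share except for at most $D/2^L\le\eps W/(4n)$.
So for every $\pi$,
\begin{equation}\label{eq:pieces}
(1-\eps/4)\,W\;\le\;\sum_{v\in X}\sum_{t\in\cT}y_t(v)\;\le\;W .
\end{equation}

The difficulty of evaluating $y_t(v)$ is governed by the cluster that $v$ has to explore. If $\xi(v)>t$, define
\[
\theta_t(v):=\min\{\xi(v),2t\},\qquad S_t(v):=C_{<\theta_t(v)}(v),\qquad \ell_t(v):=t+w(S_t(v)).
\]
Since $\theta_t(v)\le\xi(v)$, the set $S_t(v)$ is disjoint from $A(v)$. If $\xi(v)\le t$, we put $\ell_t(v):=0$.
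We call $\ell_t(v)$ the \emph{load} of $v$ at scale $t$. A single load can be as large as $W$, but the total is not
much larger.

\begin{lemma}\label{lem:load}
For every $\pi$, the sum of $t$ over all pairs $(v,t)\in X\times\cT$ with $\xi(v)>t$ is at most $2W$. Furthermore,
$\Exp\big[\sum_{v}\sum_{t\in\cT}\ell_t(v)\big]\le\Gamma W$.
\end{lemma}
\begin{proof}
The scales below $\xi(v)$ add up to at most $2\xi(v)$, so the first statement follows from Lemma~\ref{lem:share}.

For the second, fix an edge of $T$ and an endpoint $x$ of it. The edge contributes to $w(S_t(v))$ only if
$x\in S_t(v)$, so we count the pairs $(v,t)$ with $\xi(v)>t$ and $x\in S_t(v)$. For such a pair,
$S_t(v)=C_{<\theta}(x)$ with $\theta=\theta_t(v)$, and $v$ is the first point of this set in $\pi$.

If $\theta=2t$, then $v$ is determined by $t$. There are at most $L$ such pairs.

Otherwise $t<\xi(v)<2t$, and $t$ is determined by $v$. List the points $u\in X$ in nondecreasing order of
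$\min\{s:u\in C_s(x)\}$, breaking ties independently of $\pi$. Every set $C_{<\theta}(x)$ is a prefix of this list.
Hence $v$ precedes, in $\pi$, all points listed before it. The $j$th point of the list has this property with
probability $1/j$. The expected number of such pairs is therefore at most $\sum_{j\le n}1/j\le1+\ln n$.

Summing over the edges of $T$, the terms $w(S_t(v))$ have expected total at most $(L+1+\ln n)W$. The terms $t$ add
at most $2W$.
\end{proof}

The next lemma is a standard covering bound. It will pay for the filter.

\begin{lemma}\label{lem:balls}
For $0<t\le W$, we have $\sum_{v}1/|B(v,t)|\le 3W/t$.
\end{lemma}
\begin{proof}
Walking around $T$ gives a closed walk of length $2W$ through all points. Cut it into $\lceil 2W/t\rceil\le3W/t$
arcs of length at most $t$, and assign each point to one arc that contains it. The points assigned to an arc lie in
each other's balls, so together they contribute at most $1$.
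\end{proof}

\subsection{Estimating a Share}\label{sec:explore}

The following procedure takes a point $v$, the set $A=A(v)\ne\emptyset$, a scale $t$, and a budget $K$. Ties are
broken by a fixed rule, so it is deterministic. If all the radii $\delta_j$ were zero, it would be Prim's algorithm
started at $v$.

\begin{algorithm}[H]
\caption{\explore$(v,A,t,K)$}
\begin{algorithmic}[1]
\State $p_1\gets v$ and $z\gets0$.
\For{$j=1,\dots,K$}
  \State Scan $p_j$. Let $P_j:=\{p_1,\dots,p_j\}$ and $\delta_j:=t\,(j/K)^2$.
  \State $Q_j\gets\{u\in X: d(u,P_j)\le\delta_j\}$.
  \State If $Q_j\cap A\ne\emptyset$: {\bf break}.
  \State Let $p_{j+1}$ be a point of $X\setminus Q_j$ closest to $P_j$.
  \State $z\gets\max\{z,\;d(p_{j+1},P_j)-\delta_j\}$.
\EndFor
\State \Return $\min\{\max\{z-t,0\},\,t\}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:explore}
\explore$(v,A(v),t,K)$ makes at most $Kn$ queries and takes time $O(Kn)$. Its output $\widehat y$ satisfies
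\[
0\;\le\;y_t(v)-\widehat y\;\le\;t\cdot\min\Big\{1,\Big(\frac{24\,\ell_t(v)}{tK}\Big)^{2/3}\Big\}.
\]
\end{lemma}
\begin{proof}
Each round is one scan and one pass over the array of values $d(u,P_j)$, which gives the cost.

We first show that $z\le\xi(v)$. Consider a round $j$ that does not break. For $u\in Q_j$ and $u'\notin Q_j$, the
triangle inequality gives
\[
d(u,u')\;\ge\;d(u',P_j)-d(u,P_j)\;\ge\;d(p_{j+1},P_j)-\delta_j .
\]
The set $Q_j$ contains $v$ and no point of $A(v)$. So every path from $v$ to $A(v)$ has a step at least this long, and
$\xi(v)\ge d(p_{j+1},P_j)-\delta_j$. It follows that $0\le\widehat y\le y_t(v)$. If $\xi(v)\le t$, both values are
zero and we are done.

Suppose $\xi(v)>t$, and write $\theta$, $S$, $\ell$ for $\theta_t(v)$, $S_t(v)$, $\ell_t(v)$. Then
$y_t(v)=\theta-t$. Among the rounds that the procedure enters, let $j$ be the last one with $P_j\subseteq S$.
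It exists because $v\in S$. We claim that
\begin{equation}\label{eq:err}
y_t(v)-\widehat y\le\delta_j .
\end{equation}
If $j=K$, this holds because $\delta_K=t$. Let $j<K$. Every point outside $S$ is at distance at least
$\theta>t\ge\delta_j$ from $P_j$. So $Q_j\subseteq S$, and round $j$ does not break. By the choice of $j$, we have
$p_{j+1}\notin S$. Thus $z\ge\theta-\delta_j$, which gives~\eqref{eq:err}.

It remains to bound $j$. Put $\delta_0:=0$. For $a<b\le j$ we have $d(p_a,p_b)>\delta_{b-1}\ge\delta_{a-1}$.
So each $p_a$ is at distance at least $\delta_{a-1}$ from every other point of $P_j$. Walk around the subtree of $T$
induced by $S$, and shortcut the walk to a cycle on $P_j$. The step leaving $p_a$ has length at least $\delta_{a-1}$,
and therefore
\[
2\,w(S)\;\ge\;\sum_{a=1}^{j}\delta_{a-1}\;\ge\;\frac{t\,(j-1)^3}{3K^2}.
\]
(For $j=1$ this is trivial.) Hence $j^3\le4(j-1)^3+4\le24K^2w(S)/t+4\le24K^2\ell/t$. So
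$\delta_j=t(j/K)^2\le t\,(24\ell/(tK))^{2/3}$. Also $\delta_j\le t$, and the lemma follows from~\eqref{eq:err}.
\end{proof}

For $K\in\cK$, let $Y_{t,K}(v)$ be the largest output of \explore$(v,A(v),t,K')$ over all $K'\in\cK$ with $K'\le K$.
Set $Y_{t,1/2}(v):=0$, and set all these values to zero if $v$ is the first point of $\pi$. The \emph{increment} at
budget $K$ is
\[
\Delta_{t,K}(v):=Y_{t,K}(v)-Y_{t,K/2}(v)\;\ge\;0 .
\]
It can be computed with at most $2K$ scans. We show that the increments account for nearly all of $W$, and that the
expensive ones are small.

\begin{lemma}\label{lem:inc}
The following hold.
\begin{compactenum}[(a)]
\item $\Exp\big[\sum_v\sum_{t\in\cT}\big(y_t(v)-Y_{t,\Kmax}(v)\big)\big]\le\eps W/4$, and every term is nonnegative.
\item For all $\pi$, $v$, and $t\in\cT$, we have $\sum_{K\in\cK}K\,\Delta_{t,K}(v)^2\le336\;t\,\ell_t(v)$.
\end{compactenum}
\end{lemma}
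\begin{proof}
If $\xi(v)\le t$, then $y_t(v)$ and all $Y_{t,K}(v)$ are zero. So only pairs with $\xi(v)>t$ matter.

(a) By Lemma~\ref{lem:explore}, the term of such a pair lies between $0$ and $t^{1/3}(24\,\ell_t(v)/\Kmax)^{2/3}$.
By H\"older's inequality and both parts of Lemma~\ref{lem:load}, the expected sum is at most
\[
(2W)^{1/3}\Big(\frac{24\,\Gamma W}{\Kmax}\Big)^{2/3}\;\le\;2^{1/3}\Big(\frac{24}{300}\Big)^{2/3}\eps W\;\le\;\frac{\eps W}{4}.
\]

(b) Let $m:=24\,\ell_t(v)/t\ge24$. We have
$\Delta_{t,K}(v)\le y_t(v)-Y_{t,K/2}(v)\le t\min\{1,(2m/K)^{2/3}\}$. For $K\ge2$ this is Lemma~\ref{lem:explore},
and for $K=1$ it only says that $y_t(v)\le t$. Summing over powers of two,
\[
\frac1{t^2}\sum_{K\in\cK}K\,\Delta_{t,K}(v)^2
\;\le\;\sum_{K\le2m}K+2m\sum_{K>2m}\Big(\frac{2m}K\Big)^{1/3}
\;\le\;4m+\frac{2m}{1-2^{-1/3}}\;\le\;14m .\qedhere
\]
\end{proof}

\subsection{Estimating the Weight of the Tree}\label{sec:wrapup}

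We first show how to sample an increment. Most points are discarded by the filter in Steps 2 and 3, before any scan
is made.

\begin{algorithm}[H]
\caption{\sampinc$(t,K)$}
\begin{algorithmic}[1]
\State Pick $v\in X$ uniformly at random.
\State Reveal a fresh uniformly random ordering $\pi$ of $X$ one point at a time, querying the distance of each point
to $v$, until a point $u\in B(v,t)$ appears.
\State If $u\ne v$, or if $v$ is the first point of $\pi$: \Return $0$.
\State Let $A(v)$ be the points revealed before $v$. Compute $\Delta_{t,K}(v)$ using \explore, and \Return it.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sample}
The output of \sampinc$(t,K)$ equals $\Delta_{t,K}(v)$, for a uniformly random point $v$ and an independent uniformly
random ordering $\pi$. The expected number of queries is at most $9KW/t$.
\end{lemma}
\begin{proof}
If Step 3 returns, then $\xi(v)\le t$, so the increment is indeed zero. This proves the first statement.

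Fix $v$ and let $b:=|B(v,t)|$. The first point of the ball has expected position $(n+1)/(b+1)\le n/b$. It is $v$ with
probability $1/b$, and only then do we make the at most $2K$ scans of Step 4. So the expected number of queries is at
most $3Kn/b$. Now average over $v$ and apply Lemma~\ref{lem:balls}, noting that $t\le D\le W$.
\end{proof}

Given a guess $G$ for $W$, we sample each scale and budget at a rate proportional to $t/K$. The full algorithm tries
decreasing guesses.

\begin{algorithm}[H]
\caption{\estguess$(G)$}
\begin{algorithmic}[1]
\For{each $t\in\cT$ and $K\in\cK$}
  \State $x_{t,K}\gets\lambda\,n\,t/(GK)$.
  \State Choose $N\in\{\lfloor x_{t,K}\rfloor,\lceil x_{t,K}\rceil\}$ at random so that $\Exp[N]=x_{t,K}$.
  \State Call \sampinc$(t,K)$ independently $N$ times.
  \State $Z_{t,K}\gets(n/x_{t,K})\cdot(\text{the sum of the $N$ outputs})$.
\EndFor
\State \Return $Z:=\sum_{t,K}Z_{t,K}$.
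\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\estmst$(\eps)$}
\begin{algorithmic}[1]
\State Scan $x_0$ and set the parameters. Abort if more than $7200\,\lambda nLJ$ further queries are made.
\For{$G=nD,\;nD/2,\;nD/4,\;\dots$}
  \State $Z\gets$ \estguess$(G)$.
  \State If $Z\ge G$: \Return $Z$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
With probability at least $0.96$, \estmst$(\eps)$ returns a $(1\pm\eps)$-estimate of $W$. Its query complexity and
running time are $O(\eps^{-2}n\log^2n\cdot\log(\eps^{-1}\log n))$.
\end{theorem}
\begin{proof}
We analyze one call \estguess$(G)$ in three claims, and then the search over $G$.

\begin{claim}\label{clm:mean}
$Z\ge0$ and $(1-\eps/2)W\le\Exp[Z]\le W$.
\end{claim}
\begin{proof}
Increments are nonnegative. By Lemma~\ref{lem:sample}, $\Exp[Z_{t,K}]=\sum_v\Exp[\Delta_{t,K}(v)]$. The sum over $K$
telescopes, so $\Exp[Z]=\Exp[\sum_v\sum_tY_{t,\Kmax}(v)]$. Now apply~\eqref{eq:pieces} and Lemma~\ref{lem:inc}(a).
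\end{proof}

\begin{claim}\label{clm:var}
$\Var[Z]\le336\,\eps^2GW/C$.
\end{claim}
\begin{proof}
Fix $t$ and $K$. Write $x=x_{t,K}$, and let $\Delta$ be the output of one call to \sampinc$(t,K)$. Since
$\Var[N]\le x$, the sum of the $N$ outputs has variance $x\Var[\Delta]+\Var[N]\Exp[\Delta]^2\le x\Exp[\Delta^2]$.
Hence
\[
\Var[Z_{t,K}]\;\le\;\frac{n^2}{x}\Exp[\Delta^2]\;=\;\frac{GK}{\lambda t}\sum_v\Exp[\Delta_{t,K}(v)^2].
\]
The variables $Z_{t,K}$ are independent. By Lemma~\ref{lem:inc}(b) and Lemma~\ref{lem:load},
\[
\Var[Z]\;\le\;\frac{336\,G}{\lambda}\Exp\Big[\sum_v\sum_t\ell_t(v)\Big]\;\le\;\frac{336\,G\,\Gamma W}{\lambda}
\;=\;\frac{336\,\eps^2GW}{C}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:cost}
The call makes at most $9\lambda nLJ\cdot W/G$ queries in expectation.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:sample}, each of the $LJ$ pairs $(t,K)$ costs at most $x_{t,K}\cdot9KW/t=9\lambda nW/G$.
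\end{proof}

Let $G^*$ be the largest guess that is at most $W/2$. Since the first guess is at least $W$, we have $G^*>W/4$.
For the analysis, imagine that the calls for all guesses $G\ge G^*$ are carried out in full. There are three bad events.
\begin{compactitem}
\item Some call with $G>100W$ returns $Z\ge G$. By Claim~\ref{clm:mean} and Markov's inequality, this has probability
at most $\sum_{G>100W}W/G\le0.02$.
\item Some call with $G^*\le G\le100W$ returns a value that is not a $(1\pm\eps)$-estimate. There are at most nine such
calls. By Claims~\ref{clm:mean} and~\ref{clm:var} and Chebyshev's inequality, each fails with probability at most
$4\cdot336\cdot100/C$, which is below $0.001$ for large $C$.
\item The calls together exceed the query limit. By Claim~\ref{clm:cost}, their expected cost is at most
$9\lambda nLJ\cdot2W/G^*\le72\lambda nLJ$. So this has probability at most $0.01$.
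\end{compactitem}
With probability at least $0.96$, none of them occurs. Then the algorithm does not stop at a guess above $100W$.
It stops at $G^*$ at the latest, since there $Z\ge(1-\eps)W\ge G^*$. The value it returns is a $(1\pm\eps)$-estimate.

{\bf Query Complexity.} The algorithm makes at most $n+7200\,\lambda nLJ=O(\eps^{-2}n\,\Gamma LJ)$ queries, which is the
stated bound. The ordering in \sampinc\ can be revealed in constant time per point by a partial Fisher--Yates shuffle of
one persistent array. Every revealed point, including $v$, is counted as a query, and \explore\ takes $O(n)$ time per
scan. The remaining work is $O(LJ)$ per guess. Only $O(\log n)$ guesses are tried, because a guess below $D/(7200\,LJ+1)$
with $G \le W/2$ requires more samples at $t=D/2$, $K=1$ than the previous one by a factor of two, and these soon exceed
the limit. Precisely, the $i$th guess has $x_{D/2,1}=\lambda2^{i-2}$, which passes the limit once $i=O(\log n)$.
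So the running time obeys the same bound.
\end{proof}

\section{Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $\eps\le1/40$ and let $n$ be sufficiently large. Any algorithm that returns a $(1\pm\eps)$-estimate of $W$ with
probability at least $2/3$ must make $\Omega(\min\{n^2,\eps^{-2}n\})$ queries. This holds even if all nonzero distances
are $1$ or $2$.
\end{theorem}
\begin{proof}
Split the points into $N:=\lfloor n/2\rfloor$ \emph{left} points and $R:=n-N$ \emph{right} points. We may assume
$\eps\ge N^{-1/2}$, and prove a bound of $\Omega(n/\eps^2)$. Indeed, an algorithm for a smaller $\eps$ also works for
$\eps=N^{-1/2}$, where this bound is $\Omega(n^2)$.

We define a distribution $\cD_p$ on metrics. Independently, each left point has a \emph{partner} with probability $p$,
and if so the partner is a uniformly random right point. A left point is at distance $1$ from its partner, and all other
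pairs of distinct points are at distance $2$. This is always a metric. The pairs at distance $1$ form a forest of stars,
so
\[
W=2(n-1)-M,
\]
where $M\sim\mathrm{Bin}(N,p)$ is the number of left points with a partner. Let $\gamma:=10\eps\le1/4$ and
$p_\pm:=1/2\pm\gamma$.

We first check that an estimator distinguishes $\cD_{p_+}$ from $\cD_{p_-}$. A $(1\pm\eps)$-estimate of $W$ determines
$M$ to within $2\eps n\le5\eps N$. By Chebyshev's inequality, $|M-pN|<5\eps N$ except with probability
$1/(100\eps^2N)\le0.01$. So comparing the estimate of $M$ with $N/2$ identifies the distribution with probability at least
$0.65$ in both cases. Let $\Pi_+$ and $\Pi_-$ be the distributions of the transcript, in which we include the random coins
of the algorithm. Their total variation distance is at least $0.3$, and Pinsker's inequality gives
\begin{equation}\label{eq:kl}
\mathrm{KL}(\Pi_+\,\|\,\Pi_-)\ge0.18 .
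\end{equation}

We now show that each query contributes little to this divergence. Condition on the transcript so far. The next answer is
already determined unless the query is a new pair consisting of a right point and a left point $a$ whose partner has not
been found. In that case, suppose that $j<R$ right points have been ruled out for $a$. Since the left points choose
independently, the answer is $1$ with conditional probability
\[
q(p)=\frac{p/R}{1-pj/R}=\frac{p}{R-pj}.
\]
For $p\in[1/4,3/4]$ we have $R/4\le R-pj\le R$. Hence $1/(4R)\le q(p)\le3/R\le1/2$, and
$q'(p)=R/(R-pj)^2\le16/R$. The divergence between the two distributions of the answer is at most their
$\chi^2$-divergence, which is
\[
\frac{(q(p_+)-q(p_-))^2}{q(p_-)(1-q(p_-))}\;\le\;\Big(\frac{32\gamma}{R}\Big)^2\cdot8R\;=\;O\Big(\frac{\eps^2}{n}\Big).
\]
By the chain rule, $Q$ queries give $\mathrm{KL}(\Pi_+\|\Pi_-)=O(Q\eps^2/n)$. Together with~\eqref{eq:kl}, this shows
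that $Q=\Omega(n/\eps^2)$.
\end{proof}

\section{Estimating the Weights of All Minimum Spanning Forests}\label{sec:forest}

Let $w_1\le\dots\le w_{n-1}$ be the edge lengths of $T$, and put $w_0:=0$. By Kruskal's algorithm,
$F_k=w_1+\dots+w_{n-k}$. As before, we may assume $n^{-1/2}\le\eps\le1/2$.

\begin{theorem}\label{thm:forest}
There is a randomized algorithm that makes $O(\eps^{-2}n\log^3n\cdot\log(\eps^{-1}\log n))$ queries and outputs
$\widehat F_1,\dots,\widehat F_n$ such that, with probability at least $2/3$, $|\widehat F_k-F_k|\le2\eps W$ for all $k$.
\end{theorem}
\begin{proof}
For $s\in[0,D]$, let $W(s):=\sum_i\min\{w_i,s\}$. We have $W(s)\le F_k+(k-1)s$, with equality at $s=w_{n-k}$. So
\begin{equation}\label{eq:forest}
F_k=\max_{0\le s\le D}\big(W(s)-(k-1)s\big),
\end{equation}
and it is enough to estimate the function $W(s)$.

By Lemma~\ref{lem:share}, $W(s)=\int_0^s(c(t)-1)\,dt=\sum_v\min\{\xi(v),s\}$. Capping a share at $s$ amounts to capping
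each piece $y_t(v)$ at $\kappa_t:=\max\{s-t,0\}$. As in~\eqref{eq:pieces}, the capped pieces add up to a value in
$[W(s)-\eps W/4,\,W(s)]$. Let $Z(s)$ be the output of \estguess$(G)$ when every $Y_{t,K}(v)$ is replaced by
$\min\{Y_{t,K}(v),\kappa_t\}$. The queries do not depend on $s$, so one run yields $Z(s)$ for all $s$.

Capping keeps the increments and the differences $y_t(v)-Y_{t,\Kmax}(v)$ nonnegative, and does not increase them. So
Lemma~\ref{lem:inc} remains true, and the proofs of Claims~\ref{clm:mean} and~\ref{clm:var} give
\[
W(s)-\eps W/2\le\Exp[Z(s)]\le W(s),\qquad\Var[Z(s)]\le336\,\eps^2GW/C .
\]

Run \estmst$(\eps)$ and let $G$ be its output. With probability at least $0.96$ we have $W/2\le G\le3W/2$, which we now
assume. For each fixed $s$, Chebyshev's inequality gives $|Z(s)-W(s)|\le\eps W$ with probability at least $0.99$.
Let $\Sigma$ be the set of multiples of $\eps D/n$ in $[0,D]$, so that $|\Sigma|=O(n^{3/2})$. Let $\widehat W(s)$ be the
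median of $Z(s)$ over $O(\log n)$ independent runs. By a Chernoff bound and a union bound, with probability at least $0.99$
we have $|\widehat W(s)-W(s)|\le\eps W$ for all $s\in\Sigma$. We output
\[
\widehat F_k:=\max_{s\in\Sigma}\big(\widehat W(s)-(k-1)s\big).
\]
The function maximized in~\eqref{eq:forest} is $n$-Lipschitz, so restricting it to $\Sigma$ lowers the maximum by at most
$\eps D\le\eps W$. The total error is at most $2\eps W$.

By Claim~\ref{clm:cost}, the runs make $O(\lambda nLJ\log n)$ queries in expectation. Aborting at $100$ times this bound
adds at most $0.01$ to the probability of failure.
\end{proof}

Result~\ref{res:forest} follows by halving $\eps$.

\section{Conclusions and Future Directions}\label{sec:open}

We showed that estimating the weight of a metric MST to within $1\pm\eps$ takes
$\widetilde\Theta(\min\{n^2,n/\eps^2\})$ distance queries. Up to logarithms, the problem is therefore no harder in an
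arbitrary metric than in one with only two distances. We end with some questions that our analysis leaves open.

\begin{asparaitem}
\item {\em The logarithmic factors.} Our bound loses one logarithm to the number of scales, one to the total load, and one to
the number of budgets. The lower bound uses a single scale. Are $O(n)$ queries enough for constant $\eps$, or do many scales
force a superlinear bound?

\item {\em Powers of distances.} Lemma~\ref{lem:share} also expresses $\sum_iw_i^p$ as a sum over points, namely
$\sum_v\xi(v)^p$. For $p>1$, this sum can be dominated by a few long edges, and our cost bounds no longer compare favorably
with it. What is the query complexity as a function of $n$, $\eps$, and $p$?

\item {\em Relative error for forests.} The error in Theorem~\ref{thm:forest} is proportional to $W$, which can be much larger
than $F_k$. How many queries does a $(1\pm\eps)$-estimate of $F_k$ need, as a function of $k$?
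\end{asparaitem}

\end{document}
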